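# On the stretch factor of directed Yao–Yao and Theta–Theta graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the directed Yao–Yao graph is not a spanner, whatever the number $k\ge 3$ of cones. This was open for every even $k\ge 8$. The same holds for the directed Theta–Theta graph and, when $k$ is odd, for the undirected Theta–Theta graph. In each case the stretch factor on $n$ points can be as large as a positive power of $\log n$.

## 1 Introduction

Consider a graph whose vertices are points in the plane and whose edges are weighted by Euclidean length. Its *stretch factor* is the largest ratio, over ordered pairs $(p,q)$ of distinct vertices, between the length of a shortest path from $p$ to $q$ and the distance $|pq|$. The ratio is infinite if there is no such path. In a directed graph, paths must respect the directions of the edges. A rule that builds a graph on every finite point set gives a *spanner* if the stretch factor is bounded independently of the point set. Narasimhan and Smid [12] give a general account of spanners.

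We study two rules based on cones. Fix $k\ge3$ and let $\theta=2\pi/k$. The *direction* of a nonzero vector is its angle with the positive $x$-axis. For $0\le i<k$, the cone $C_i(p)$ consists of the points $q\ne p$ for which $q-p$ has direction in $[i\theta,(i+1)\theta)$. A directed graph on a finite set $P$ is built in two steps.

1. In each of its cones that contains a point of $P$, every $p\in P$ *selects* the edge $\overrightarrow{pq}$ to a nearest such point $q$.
2. In each of its cones, every $q\in P$ keeps only a shortest selected edge that arrives from that cone.

Ties are broken arbitrarily. If lengths are Euclidean, the result is the *Yao–Yao graph* $YY_k$. If they are measured after projection onto the bisector of the cone in which the comparison is made, it is the *Theta–Theta graph* $\Theta\Theta_k$. We write $G(P)$ for either directed graph. The undirected versions are obtained by forgetting directions.

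The first step alone gives the Yao graph or the $\theta$-graph. For $k\ge7$ these are spanners even as directed graphs [12, 13]; see [4] for recent work on directed $\theta$-graphs with fewer cones. Their in-degree is unbounded, and Li, Wan, Wang and Frieder [11] added the second step to bound it by $k$. Their motivation came from wireless networks, and their graph is directed. Whether it remains a spanner became a long-standing question. Schindelhauer, Volbert and Ziegler [14] proved a weaker property for $k>6$: any two points are joined by a path that stays within a distance proportional to their separation.

Progress since then has concerned undirected paths. The undirected $YY_k$ is not a spanner for $k\le6$ [1, 6, 8], nor, by a theorem of Jin, Li and Zhan [9], for any odd $k$. On the other hand, Bauer and Damian [3] showed that it is a spanner for all multiples of $6$ from $36$ on, and Li and Zhan [10] extended this to all even $k\ge84$. The undirected $\Theta\Theta_k$ is a spanner for all multiples of $6$ from $30$ on [7], and is not one for $k=4,5,6$ (see [5]). Negative results carry over to the directed graphs, but positive results do not. To our knowledge, the directed $YY_k$ was thus open for every even $k\ge8$, the directed $\Theta\Theta_k$ for every $k\ge7$, and the undirected $\Theta\Theta_k$ for every odd $k\ge7$. We show that none of these graphs is a spanner. The proof also recovers the theorem of [9]. In Section 5 we bound the rate at which the stretch factor grows.

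Our approach has some resemblance to the analysis of the $\theta_4$-graph by Barba, Bose, De Carufel, van Renssen and Verdonschot [2]. They control a path through the disjoint projections of its pieces, and they use induction inside the box spanned by two points. For their lower bound, they destroy an edge by placing points at a corner of its empty region. We force a long path as follows. Each piece of the path is confined to a thin box, which projects along a cone boundary exactly as the piece does. An earlier point can then send a harmful edge only to a piece crossed by one of its cone boundaries, and two nearby points placed there destroy that edge. The underlying curve resembles the Koch curve, which was used in [14] to separate the weaker property above from being a spanner. The construction in [9] is also a fractal with auxiliary points. What is new here is the order of construction: each part of the curve is finished before the next is subdivided.

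## 2 Existence of a long path

Throughout the paper, let
$$\alpha=\frac{\theta}{12},\qquad \varepsilon=\frac{\alpha}{3},\qquad \lambda=1+\frac{\alpha^2}{20}.$$

A segment $pq$ is *admissible* if the direction of $q-p$ is an odd multiple of $\alpha/2$. Since $\pi=6k\alpha$, the reverse of an admissible segment is admissible. The *box* $B(p,q)$ is the closed rhombus with diagonal $pq$ whose sides make angle $\varepsilon$ with $pq$. Equivalently, $y\in B(p,q)$ if each of $y-p$ and $q-y$ is zero or has direction within $\varepsilon$ of that of $q-p$.

A *$p$-$q$-chain* is a sequence $Q=(q_1,\dots,q_r)$ of distinct points of $B(p,q)$ with $q_1=p$ and $q_r=q$. Its *length* is $\sum_i|q_iq_{i+1}|$. An edge $\overrightarrow{q_iq_j}$ is a *forward shortcut* if $j\ge i+2$, and a *backward shortcut* if $j\le i-2$. We call $Q$ *clean* if, for every finite set $P$ with $P\cap B(p,q)=Q$,

- $G(P)$ contains no forward shortcut of $Q$, and
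- if $k$ is odd, $G(P)$ contains no backward shortcut of $Q$ either.

Everything follows from the next lemma, which we prove in Section 4.

**Lemma 1.** *For every admissible segment $pq$ and every integer $d\ge0$, there is a clean $p$-$q$-chain of length at least $\lambda^d|pq|$.*

**Lemma 2.** *Let $Q$ be a clean $p$-$q$-chain and let $P$ be a finite set with $P\cap B(p,q)=Q$. Every directed path from $p$ to $q$ in $G(P)$ that visits only points of $Q$ is at least as long as $Q$. If $k$ is odd, the same holds for undirected paths.*

*Proof.* For each $i<r$, the path must step from $\{q_1,\dots,q_i\}$ to $\{q_{i+1},\dots,q_r\}$. Since $Q$ is clean, this step can only go from $q_i$ to $q_{i+1}$. ∎

**Theorem 3.** *For every $k\ge3$, the directed graphs $YY_k$ and $\Theta\Theta_k$ are not spanners. If $k$ is odd, neither are the undirected graphs.*

*Proof.* Let $P$ be the point set of a chain given by Lemma 1. By Lemma 2, the stretch factor is at least $\lambda^d$. Since $\lambda>1$ and $d$ is arbitrary, it is unbounded. ∎

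## 3 Narrow paths

This section collects the geometric facts needed for Lemma 1.

A closed interval of directions is *narrow* if its length is less than $\theta/4$. If two nonzero vectors have directions in a narrow interval, their sum is nonzero and its direction lies between theirs. Our first lemma describes how a path $a,m,b$ with narrow directions rules out the edge $\overrightarrow{ab}$.

**Lemma 4.** *Let $a,m,b\in P$, and suppose that $m-a$ and $b-m$ have directions in a narrow interval $I$.*

*(i) If $m$ and $b$ lie in the same cone of $a$, then $m$ is strictly nearer to $a$ than $b$ is, in the measure used by the first step. In particular, $\overrightarrow{ab}$ is not selected.*

*(ii) Otherwise, $I$ contains a multiple $\rho$ of $\theta$, and the line through $a$ with direction $\rho$ meets the segment $mb$. If moreover $\overrightarrow{mb}$ is selected, then $\overrightarrow{ab}$ is not in $G(P)$.*

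*Proof.* We first compare lengths. The angle between $m-a$ and $b-m$ is less than $\pi/2$, so both $|am|$ and $|mb|$ are less than $|ab|$. Now let $e$ be a unit vector whose direction is within $\theta/2$ of that of $b-a$. Both $m-a$ and $b-m$ make an angle less than $3\theta/4\le\pi/2$ with $e$. Their projections on $e$ are therefore positive, and each is less than that of $b-a$.

Part (i) follows by taking $e$ along the bisector of the cone of $a$ that contains $b$.

For (ii), let $\varphi_1,\varphi_2,\varphi\in I$ be the directions of $m-a$, $b-m$ and $b-a$. Since $m$ and $b$ lie in different cones of $a$, there is a multiple $\rho\in I$ of $\theta$ such that exactly one of $\varphi_1$ and $\varphi$ is less than $\rho$. Hence the line through $a$ with direction $\rho$ meets $mb$.

Because $\varphi$ lies between $\varphi_1$ and $\varphi_2$, we have $\varphi_2<\rho$ if and only if $\varphi<\rho$. The only multiple of $\theta/2$ in $I$ is $\rho$, so $\varphi$ and $\varphi_2$ lie in a common interval $[j\theta/2,(j+1)\theta/2)$. As $\pi$ is a multiple of $\theta/2$, the directions $\varphi+\pi$ and $\varphi_2+\pi$ also lie in a common interval of this form. Thus $a$ and $m$ lie in the same cone of $b$.

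Taking $e$ opposite to the bisector of that cone shows that $\overrightarrow{mb}$ is strictly shorter than $\overrightarrow{ab}$ in the measure used by the second step. If $\overrightarrow{mb}$ is selected, then $b$ does not keep $\overrightarrow{ab}$. ∎

Next we show that, along a cone boundary, a box has the same projection as its diagonal.

**Lemma 5.** *Let $pq$ be admissible. No multiple of $\theta/2$ is within $\varepsilon$ of the direction of $q-p$. Moreover, let $\ell$ be a line whose direction is a multiple of $\theta$. If $\ell$ contains a point of $B(p,q)\setminus\{q\}$, then it meets the segment $pq$ and avoids $q$.*

*Proof.* The multiples of $\theta/2=6\alpha$ are even multiples of $\alpha/2$, and $\varepsilon<\alpha/2$. This gives the first claim.

Consequently, no vector with direction within $\varepsilon$ of that of $q-p$ is parallel to $\ell$. So there is a linear function $f$ that is constant on $\ell$ and positive on all such vectors. Every $y\in B(p,q)\setminus\{q\}$ satisfies $f(p)\le f(y)<f(q)$, which gives the second claim. ∎

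Finally, a box has room for a path that is slightly longer than its diagonal.

**Lemma 6.** *Let $pq$ be admissible, with direction $\varphi$. There is a polygonal path $p=c_0,c_1,c_2,c_3,c_4=q$ such that:*

*(i) its segments have directions $\varphi$, $\varphi+\alpha$, $\varphi-\alpha$, $\varphi$, and are therefore admissible;*

*(ii) its length is at least $(1+\alpha^2/10)\,|pq|$;*

*(iii) it lies in the interior of $B(p,q)$ except at $p$ and $q$, and $B(c_{i-1},c_i)\subseteq B(p,q)$ for each $i$.*

*Proof.* Choose coordinates with $p=(0,0)$ and $q=(1,0)$. Let $h=\frac1{10}\tan\alpha$ and
$$c_1=(2/5,\,0),\qquad c_2=(1/2,\,h),\qquad c_3=(3/5,\,0).$$
Then (i) holds. The length is $\frac45+\frac1{5\cos\alpha}\ge1+\frac{\alpha^2}{10}$, which gives (ii).

The first and last segments lie on the diagonal $pq$, so their boxes lie in $B(p,q)$. Since $\varepsilon<\alpha$, the boxes of the two middle segments lie in the rectangle $[2/5,3/5]\times[0,h]$. As $\alpha\le\pi/18$, we have $\tan\alpha<4\alpha/3\le4\tan\varepsilon$, and hence $h<\frac25\tan\varepsilon$. The rectangle therefore lies in the interior of $B(p,q)$, which gives (iii). ∎

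## 4 A chain without shortcuts

We now prove Lemma 1, which we recall for convenience.

**Lemma 1.** *For every admissible segment $pq$ and every integer $d\ge0$, there is a clean $p$-$q$-chain of length at least $\lambda^d|pq|$.*

*Proof.* We use induction on $d$.

**Base case.** For $d=0$, take the chain $(p,q)$, which has no shortcuts.

**Inductive step.** Let $d\ge1$, let $\varphi$ be the direction of $q-p$, and set
$$I=[\varphi-\alpha-\varepsilon,\ \varphi+\alpha+\varepsilon].$$
This interval has length $2\theta/9$, so it is narrow.

Suppose that $k$ is odd. Then $\pi$ is an odd multiple of $\theta/2$. If both $I$ and $I+\pi$ contained a multiple of $\theta$, then $I$ would contain two distinct multiples of $\theta/2$, which is impossible. Also, for odd $k$ the reverse of a clean chain is clean. By exchanging $p$ and $q$ if necessary, we may therefore assume:

$$\text{if } k \text{ is odd, then } I+\pi \text{ contains no multiple of } \theta. \tag{1}$$

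*Construction.* Take the path of Lemma 6 and call its segments $W_i=c_{i-1}c_i$ the *walls*. We start by placing $p$, and then treat $W_1,\dots,W_4$ in this order.

When we reach $W_i$, let $S_i$ be the finite set of points placed so far, other than $c_{i-1}$. If $I$ contains a multiple $\rho$ of $\theta$, which is then unique, let $X_i$ be the set of points where $W_i$ meets the lines of direction $\rho$ through the points of $S_i$. Otherwise let $X_i=\emptyset$. Each of these lines meets $W_i$ at most once, so $|X_i|\le|S_i|$.

All points placed so far lie in the boxes of earlier walls, so $S_i\subseteq B(p,q)\setminus\{q\}$. By Lemma 5, $q\notin X_i$. Also $p\notin X_i$, because $S_1$ is empty. By Lemma 6(iii), the set $X_i$ thus lies in the interior of $B(p,q)$.

For each $x\in X_i$, choose a closed subsegment of $W_i$ that is a neighborhood of $x$ in $W_i$. We call these subsegments *guards*, and we take them so short that:

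- **(G1)** they are pairwise disjoint, and their total length on $W_i$ is at most $\alpha^2|pq|/80$;
- **(G2)** for each guard $mm'$, the closed disk with center $m$ and radius $2|mm'|$ lies in $B(p,q)$.

The endpoints of the guards divide $W_i$ into closed segments, called *pieces*, which we orient like $W_i$. A piece that is not a guard is *free*. Free pieces are admissible and contain no point of $X_i$.

On each guard, place only its two endpoints. On each free piece, place a clean chain given by the induction hypothesis for $d-1$. These points lie in the box of their piece, and hence in the box of $W_i$. This finishes the wall.

Let $Q$ be the concatenation of all these sequences, with shared endpoints listed once. By Lemma 6(ii) and (G1), the free pieces have total length at least
$$\Big(1+\frac{\alpha^2}{10}-\frac{\alpha^2}{20}\Big)|pq|=\lambda|pq|.$$
Hence $Q$ has length at least $\lambda^d|pq|$.

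*Order of the points.* Call the endpoints of the pieces *cut points*. If $y$ is placed on a piece $mm'$, then each of $y-m$ and $m'-y$ is zero or has direction within $\varepsilon$ of that of the wall. Adding such vectors along consecutive pieces gives the following property.

- **(O)** Take two entries of $Q$, at least one of which is a cut point. The vector from the earlier to the later one is nonzero and has direction in $I$. If both are placed on the same wall, endpoints included, this direction is within $\varepsilon$ of that of the wall.

Two entries that do not belong to a common piece have a cut point strictly between them. So (O) shows that the entries of $Q$ are distinct, and $Q$ is a $p$-$q$-chain.

Fix a finite set $P$ with $P\cap B(p,q)=Q$. For each piece $mm'$, the only points of $P$ in $B(m,m')$ are those placed on that piece. Indeed, $B(m,m')\subseteq B(p,q)$. By (O), a point $y\in Q$ that precedes $m$ has $y-m$ with direction in $I+\pi$, so $y\notin B(m,m')$. Points that follow $m'$ are excluded in the same way.

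*Guards are selected.* We claim that $\overrightarrow{mm'}$ is selected for every guard $mm'$. Suppose that some $y\in P\setminus\{m'\}$ lies in the same cone of $m$ as $m'$ and is at least as near to $m$. Then $|my|\le|mm'|/\cos(\theta/2)\le2|mm'|$, so $y\in Q$ by (G2).

If $y$ precedes $m$, then by (O) the directions of $y-m$ and $m'-m$ differ by more than $\pi-\theta/4>\theta$. They cannot lie in the same cone. If $y$ follows $m'$, then (O) and Lemma 4(i), applied to $m,m',y$, show that $m'$ is strictly nearer. Both are contradictions, and the claim follows.

*There are no shortcuts.* Let $a,b\in Q$ be non-consecutive, with $a$ preceding $b$. We must exclude $\overrightarrow{ab}$ from $G(P)$, and also $\overrightarrow{ba}$ if $k$ is odd.

**Case 1.** *The points $a$ and $b$ belong to a common piece.* This piece is free, since a guard carries only two consecutive points. Its box meets $P$ exactly in its chain, and that chain is clean. The required edges are therefore absent.

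**Case 2.** *They do not belong to a common piece.* Let $m$ be the last cut point strictly preceding $b$, and let $mm'$ be the piece that starts at $m$, say on the wall $W_i$. Then $b$ belongs to this piece and $a$ strictly precedes $m$. By (O), both $m-a$ and $b-m$ have directions in $I$.

If $k$ is odd, then by (1) the points $m$ and $a$ lie in the same cone of $b$. Lemma 4(i), applied to $b,m,a$ and the interval $I+\pi$, shows that $\overrightarrow{ba}$ is not selected. It remains to exclude $\overrightarrow{ab}$, for every $k$.

**Case 2.1.** *The points $m$ and $b$ lie in the same cone of $a$.* Then $\overrightarrow{ab}$ is not selected, by Lemma 4(i).

**Case 2.2.** *They lie in different cones of $a$.* Suppose first that $a$ is placed on $W_i$, endpoints included. By (O), the vectors $m-a$ and $b-m$, and hence $b-a$, have directions within $\varepsilon$ of that of $W_i$. By Lemma 5, $m$ and $b$ then lie in the same cone of $a$, a contradiction. Therefore $a\in S_i$.

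By Lemma 4(ii), $I$ contains a multiple $\rho$ of $\theta$, and the line through $a$ with direction $\rho$ meets the segment $mb\subseteq B(m,m')$. Either this line contains $m'$, or Lemma 5 applies to it. In both cases it meets the piece $mm'$, necessarily at a point of $X_i$.

So $mm'$ is a guard and $b=m'$. We showed above that $\overrightarrow{mb}$ is selected. By Lemma 4(ii), $\overrightarrow{ab}$ is not in $G(P)$.

Thus $Q$ is clean. ∎

Parity enters only through (1). When $k$ is even and $I$ contains a cone boundary, so does $I+\pi$. The points on later walls would then need guards on earlier walls, which are already finished. This obstacle is real: by [7, 10], the undirected statement of Theorem 3 fails for infinitely many even $k$.

## 5 Rate of growth

To express the lower bound in terms of the number of points, we count the points placed in Section 4.

**Lemma 7.** *The chain of Lemma 1 can be chosen with fewer than $3^{4^d}$ points.*

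*Proof.* For $d=0$ the chain has two points. Let $d\ge1$ and $M=3^{4^{d-1}}$, so that by induction each chain placed on a free piece has at most $M-1$ points. Let $n_i$ be the number of points placed once $W_i$ is finished, with $n_0=1$.

Since $|S_i|=n_{i-1}-1$, the wall $W_i$ has at most $n_{i-1}-1$ guards and at most $n_{i-1}$ free pieces. Each guard adds one new point, and each free piece adds at most $M-2$. Hence
$$n_i\le n_{i-1}+(n_{i-1}-1)+n_{i-1}(M-2)<M\,n_{i-1}.$$
It follows that $n_4<M^4=3^{4^d}$. ∎

**Theorem 8.** *Let $k\ge3$ and $c=\log_4\!\big(1+\frac{\pi^2}{720k^2}\big)$. For every $n\ge3$, there is a set of $n$ points on which the directed graphs $YY_k$ and $\Theta\Theta_k$ have stretch factor at least $\frac12(\log_3 n)^c$. If $k$ is odd, the same bound holds for the undirected graphs.*

*Proof.* Note that $\lambda=4^c<2$. Let $d=\lfloor\log_4\log_3n\rfloor$ and take the chain $Q$ of Lemma 7, which has fewer than $n$ points. Its construction is the same for both rules. Complete it to a set $P$ of $n$ points by adding points at distance more than $\lambda^d|pq|$ from $p$. These points lie outside $B(p,q)$.

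A path from $p$ to $q$ through an added point is longer than $\lambda^d|pq|$. By Lemma 2, every other path has length at least $\lambda^d|pq|$. Finally, $\lambda^d\ge\lambda^{-1}(\log_3n)^c\ge\frac12(\log_3n)^c$. ∎

These examples do not depend on degeneracies. Each shortcut was excluded using only cone memberships and strict inequalities. A small counterclockwise rotation of $P$ preserves all of these and leaves no pair of points on a cone boundary. Any further sufficiently small perturbation preserves them too, so Theorem 3 also holds for point sets in general position.
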